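\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\Proof}{\medskip\noindent{\bf Proof: }}
\newcommand{\Remark}{\medskip\noindent{\bf Remark: }}

\begin{document}

\title[Charts and regular words]{Charts and regular words, or which diagrams commute in a pseudo algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the coherence isomorphisms of pseudo algebras over an arbitrary theory, for every Laplaza set closed under operadic composition and for certain larger sets involving constants. They form the fundamental groupoid of an explicit category. This removes the freeness assumption from a theorem of Fiore, Hu and Kriz. We then give one intrinsic rule which selects both the operadic coherence diagrams and those of Laplaza, and show that no Laplaza set can produce Picard groupoids.
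\end{abstract}

\maketitle

\section{Introduction}

An algebraic structure on a set becomes a structure on a category, a {\em pseudo algebra}, when its operations are made into functors and its identities into natural isomorphisms. Two questions come with this step. One has to decide which diagrams of these coherence isomorphisms to impose, and one then wants to know which other diagrams commute as a consequence. Mac Lane \cite{maclane} answered both for symmetric monoidal categories, and Laplaza \cite{laplaza} for symmetric bimonoidal categories. This note takes them up for a general algebraic theory.

\medskip
Hu and Kriz \cite{hk} proposed to impose every diagram. Gould \cite{gould1,gould2} noticed that this forces the symmetry $\tau_{aa}$ of $a\oplus a$ to be the identity, and gave a remedy for theories which come from operads. Fiore, Hu and Kriz \cite{fhk} then introduced {\em Laplaza sets}. One picks a set $S$ of words in a theory $T$, and imposes the diagrams whose vertices have their value in $S$. The resulting pseudo algebras are governed by a categorical theory $T'_S$, defined by generators and relations. Proposition 2.6 of \cite{fhk} identifies $T'_S$ when $T$ is free on an operad $C$ and $S=C$. Proposition 2.5 there shows that $S=T$ leads back to strict algebras in the case of commutative monoids. Laplaza's own choice, the sums of distinct square free monomials, is of neither kind, and it was left open what general scheme could account for it.

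\medskip
Our main result, Theorem \ref{main}, computes $T'_S$ with no assumption on $T$. Suppose that $S$ is closed under operadic composition. A {\em chart} of a word $w$ is a way of obtaining $w$ from a word of $S$ by renaming, and possibly identifying, variables. The charts of $w$ form a category, and the theorem says that the coherence isomorphisms over $w$ form its fundamental groupoid. For example, if $S$ consists of the sums of distinct variables, then $x\oplus x$ has the chart $y\oplus z$, whose automorphism of order two is $\tau_{xx}$. If $S=T$, then $x\oplus x$ is a terminal chart of itself, and $\tau_{xx}$ is trivial. The theorem also allows constants to be substituted, which is what Laplaza's case requires. It gives a converse to the result of \cite{fhk} and a criterion for strictification. The fundamental group cannot be replaced by anything simpler, since every finitely presented group occurs.

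\medskip
In Section \ref{s3} we turn to the choice of $S$. We define {\em regular words} in any theory, without reference to a presentation. For a theory free on an operad they give the pseudo algebras of Gould, and for commutative semi-rings they are exactly Laplaza's words. We determine the resulting coherence isomorphisms for two classes of theories which extend these examples (Corollary \ref{tame} and Theorem \ref{rig}).

The statement one would most like is that some rule selects the expected diagrams for {\em every} theory. For Laplaza sets this is false: Section \ref{s4} shows that no Laplaza set, in any theory, yields Picard groupoids. Our positive results also have limits. We do not compute $T'_S$ for a completely arbitrary $S$, the regular words need not generate the theory, and we do not treat the $2$-theories of \cite{fhk}.

\medskip
Several ideas used here are older. Generic forms of words come from Joyal's analytic functors \cite{joyal} (see also \cite{sz}), and the replacement of their orbit sets by action groupoids is the theme of \cite{weber,ghk}. The free bimonoidal categories are well understood \cite{laplaza,kelly,jy}, and for ordinary semi-rings what is new here is only the intrinsic description of the selected words. Rewriting methods \cite{cohen,mimram} prove coherence from a suitable presentation, which we do not need. Taylor \cite{taylor} categorifies theories equipped with additional controlling data, and reaches Picard groupoids by a pushout.

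\section{Coherence for Laplaza Sets in Theories}

Theories are understood as in \cite{fhk}; they are equivalent to Lawvere theories. Thus $T(n)$ is the set of {\em words} in the variables $x_1,\dots,x_n$. We write $w(v_1,\dots,v_n)$, or $w(v)$, for substitution, and $w_f=w(x_{f1},\dots,x_{fk})$ for $w\in T(k)$ and a map $f:k\to n$. The operadic composite $\gamma(u;v_1,\dots,v_k)$ substitutes the $v_j$ into $u$ on consecutive disjoint blocks of variables. A {\em suboperad} of $T$ is a collection of words which contains $x_1\in T(1)$ and is closed under $\gamma$ and permutations. In a {\em categorical theory} the sets of words are categories, substitution is a functor, and the same laws hold strictly. The notation $\gamma$ then applies to arrows as well.

A {\em Laplaza set} is a collection of subsets $S(n)\subseteq T(n)$. We recall the categorical theory $T'_S$ of \cite[Definition 2.4]{fhk}, whose algebras are the {\em pseudo $(T,S)$-algebras}. The objects of $T'_S(n)$ are the formal {\em terms} in $x_1,\dots,x_n$ built from one symbol $[s]$ for each $s\in S$. We abbreviate $[s](x_1,\dots,x_k)$ to $[s]$. Each term has a {\em value} in $T(n)$. The definition amounts to the following three properties.
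\begin{enumerate}
\item[(L1)] If two terms $a,b$ have the same value, and it lies in $S$, there is exactly one arrow $\iota_{a,b}:a\to b$.
\item[(L2)] All arrows are obtained from these and from identities by composition and substitution. In particular, they are invertible and preserve values.
\item[(L3)] A morphism from the theory of terms to the objects of a categorical theory extends uniquely to $T'_S$, provided that there is exactly one arrow between the images of any two terms as in (L1).
\end{enumerate}

\begin{defn}
We say that $S$ {\em presents} $T$ if every word is the value of a term, and terms of equal value are isomorphic. In that case $\Aut_S(w)$ is the automorphism group of a term with value $w$. A word $w$ is {\em rigid} for $S$ if terms with value $w$ exist, and there is exactly one arrow between any two of them.
\end{defn}

\begin{lem}\label{sat}
Let $S_0\subseteq S$. The morphism $I:T'_{S_0}\to T'_S$ is an equivalence in each arity if and only if every word of $S$ is rigid for $S_0$. In that case there is a morphism $R$ with $RI=Id$ and an isomorphism $Id\cong IR$ compatible with substitution.
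\end{lem}

\Proof The condition is necessary by (L1), since $I$ preserves values. Suppose it holds. For $s\in S$ choose an $S_0$-term $R[s]$ with value $s$, taking $[s]$ itself if $s\in S_0$. By (L3) this defines $R$, and $RI=Id$. Define $\rho_a:a\to IRa$ by
$$\rho_{x_i}=Id,\qquad \rho_{[s](a_1,\dots,a_k)}=\iota_{[s],IR[s]}(\rho_{a_1},\dots,\rho_{a_k}).$$
By induction $\rho_{a(b)}=\rho_a(\rho_b)$. Hence the arrows with respect to which $\rho$ is natural are closed under substitution as well as composition. They include the $\iota_{a,b}$ by (L1), and so all arrows by (L2). \qed

\medskip
In this situation we say that $S_0$ and $S$ {\em define the same pseudo algebras}. Indeed, restriction along $I$ and along $R$ are mutually inverse, up to isomorphism of structures on a fixed category.

\begin{defn}
Fix a suboperad $O\subseteq T$ and a possibly empty set of constants $K\subseteq T(0)\setminus O(0)$. A {\em chart} in $n$ variables is a pair $(u,t)$, where $u\in O(k)$ and $t=(t_1,\dots,t_k)$ is a list of {\em labels} from $\{x_1,\dots,x_n\}\amalg K$. We call $1,\dots,k$ its {\em positions} and $u(t)\in T(n)$ its {\em value}.

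A morphism $(u,t)\to(u',t')$ is a partially defined map $g$ between the sets of positions such that:
\begin{enumerate}
\item $t'_{gj}=t_j$ if $gj$ is defined, and $t_j\in K$ if it is not;
\item $u(\bar g)=u'$, where $\bar g$ is the list whose $j$'th entry is $x_{gj}$ if $gj$ is defined, and $t_j$ if it is not.
\end{enumerate}
Morphisms compose as partial maps. We obtain a category $\A(n)$, which is the disjoint union of the categories $\A_w$ of charts with value $w\in T(n)$.
\end{defn}

Note that $\bar g(t')=t$. If $s\in O(n)$, then $(s,(x_1,\dots,x_n))$ is a terminal object of $\A_s$: condition (1) determines $g$, and condition (2) says that the source has value $s$.

We write $\Pi$ for the fundamental groupoid of a category, obtained by inverting all its arrows. The functor $\Pi$ preserves finite products and takes natural transformations to natural isomorphisms. A category is {\em simply connected} if its fundamental groupoid is equivalent to a point. This holds when there is a terminal object.

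\begin{thm}\label{main}
Let $T$ be any theory, let $O$ and $K$ be as above, and let $S$ be a Laplaza set containing $O\cup K$. There are functors
$$\Phi:\Pi\A(n)\longrightarrow T'_S(n),\qquad \Phi(u,t)=[u](t),$$
where a label $\kappa\in K$ is read as the term $[\kappa]$. They are equivalences for all $n$ if and only if $\A_s$ is simply connected for every $s\in S\setminus O$. In particular, for every suboperad $S$ of $T$, taking $O=S$ and $K=\emptyset$, we have $T'_S(n)\simeq\Pi\A(n)$.
\end{thm}

\Proof For a morphism $g:(u,t)\to(u',t')$, the term $[u](\bar g)$ has value $u'\in O$. Let $\theta_g:[u](\bar g)\to[u']$ be the unique arrow, and put $\Phi g=\theta_g(t')$. If $g':(u',t')\to(u'',t'')$ is another morphism, then $\theta_{g'g}=\theta_{g'}\circ\theta_g(\bar g')$ by (L1). Substituting $t''$ shows that $\Phi$ is a functor on $\A(n)$, and it extends to $\Pi\A(n)$ because its target is a groupoid.

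Since $\Phi$ preserves values, the stated condition is necessary. For sufficiency it is enough to treat $S=O\cup K$. Indeed, that case shows that the remaining words of $S$ are rigid for $O\cup K$, and Lemma \ref{sat} then applies. So let $S=O\cup K$, and assume that $\A_\kappa$ is simply connected for $\kappa\in K$.

\medskip
{\em Step 1: the charts form a categorical theory.} Let $X=(u,t)\in\A(n)$ have $k$ positions, and let $Y_i=(v_i,r_i)\in\A(m)$ for $1\le i\le n$. Put $(v^j,r^j)=Y_i$ if $t_j=x_i$, and $(v^j,r^j)=(x_1,\kappa)$ if $t_j=\kappa\in K$. Define
$$X(Y)=\bigl(\gamma(u;v^1,\dots,v^k),\ r^1\cdots r^k\bigr),$$
where the lists are concatenated. Its positions are the pairs $(j,p)$ with $p$ a position of $(v^j,r^j)$.

Given $g:X\to X'$ and $h_i:Y_i\to Y'_i$, put $h^j=h_i$ if $t_j=x_i$, and $h^j=Id$ otherwise. Define
$$g(h)(j,p)=(gj,h^jp)$$
whenever both coordinates are defined. This map preserves labels, and is undefined only at constant labels. The corresponding substitution turns the $j$'th argument of $u$ into the $gj$'th argument of $u'$ in $X'(Y')$ if $gj$ is defined, and into $t_j$ otherwise. Since $u(\bar g)=u'$, condition (2) holds. So $g(h)$ is a morphism $X(Y)\to X'(Y')$, and it is functorial in $g$ and $h$.

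Substitution is strictly associative on objects because $\gamma$ is. It is associative on morphisms because both bracketings act coordinatewise on triples of positions. The charts $(x_1,x_i)$ serve as the variables. Thus $\A$ is a categorical theory, and hence so is $\Pi\A$.

\medskip
{\em Step 2: a left inverse.} Send $[u]$ to $(u,(x_1,\dots,x_k))$ for $u\in O(k)$, and $[\kappa]$ to $(x_1,\kappa)$ for $\kappa\in K$. This assignment on terms preserves values, and $\A_s$ is simply connected for all $s\in S$. By (L3) we obtain a morphism of categorical theories
$$\Psi:T'_S\longrightarrow\Pi\A.$$
Clearly $\Psi\Phi(u,t)=(u,t)$. The arrow $\Psi\theta_g$ is the unique arrow of $\Pi\A_{u'}$ from $(u,\bar g)$ to the terminal chart, so it is represented by the partial map $g$. Substituting $t'$ gives $\Psi\Phi g=g$. Thus $\Psi\Phi=Id$.

\medskip
{\em Step 3: $\Phi$ respects substitution up to a natural isomorphism.} In the notation of Step 1, write $X(Y)=(z,r)$. Let
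$$L=\gamma([u];b^1,\dots,b^k),$$
where $b^j=[v_i]$ if $t_j=x_i$, and $b^j=x_1$ if $t_j\in K$. The term $L$ has value $z\in O$, and $L(r)=\Phi X(\Phi Y)$. Put
$$\mu_{X,Y}=\iota_{L,[z]}(r):\Phi X(\Phi Y)\longrightarrow\Phi(X(Y)).$$
To check naturality, take $g,h$ as in Step 1, write $G=g(h)$, and use primes for the data attached to $X',Y'$. By associativity of substitution, $\Phi g(\Phi h)=\xi(r')$, where
$$\xi=\gamma(\theta_g;\beta^1,\dots,\beta^{k'}):L(\bar G)\longrightarrow L'.$$
Here $\beta^j=\theta_{h_i}$ if $t'_j=x_i$, and $\beta^j=Id_{x_1}$ if $t'_j\in K$. The two arrows
$$\iota_{L',[z']}\circ\xi\qquad\text{and}\qquad\theta_G\circ\iota_{L,[z]}(\bar G)$$
both go from $L(\bar G)$ to $[z']$, so they are equal by (L1). Substituting $r'$ gives
\begin{equation}\label{nat}
\mu_{X',Y'}\circ\Phi g(\Phi h)=\Phi(g(h))\circ\mu_{X,Y}.
\end{equation}
This identity passes to composites and inverses, so it holds for all arrows $g,h_i$ of $\Pi\A$.

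\medskip
{\em Step 4: $\Phi\Psi$ is isomorphic to the identity.} Let $a$ be a term and $\Psi a=(u,t)$. Form the term $\tilde a$ by replacing the occurrences in $a$ of variables and of symbols $[\kappa]$, $\kappa\in K$, by $x_1,x_2,\dots$ from left to right. By induction on $a$, the value of $\tilde a$ is $u$, and $a=\tilde a(t)$. Put
$$\nu_a=\iota_{\tilde a,[u]}(t):a\longrightarrow\Phi\Psi a.$$
We claim that for terms $b_1,\dots,b_n$,
\begin{equation}\label{mult}
\nu_{a(b)}=\mu_{\Psi a,\Psi b}\circ\nu_a(\nu_b).
\end{equation}
Write $\Psi b_i=(v_i,r_i)$ and $\Psi(a(b))=(z,r)$, and let $L$ be as in Step 3. The arrow $\nu_a(\nu_b)$ results from substituting $r$ into
$$\gamma(\iota_{\tilde a,[u]};\beta^1,\dots,\beta^k):\widetilde{a(b)}\longrightarrow L,$$
where now $\beta^j=\iota_{\tilde b_i,[v_i]}$ if $t_j=x_i$, and $\beta^j=Id_{x_1}$ otherwise. So each side of (\ref{mult}) results from substituting $r$ into an arrow $\widetilde{a(b)}\to[z]$. The claim follows from (L1).

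Call an arrow $\alpha:a\to a'$ {\em good} if $\Phi\Psi\alpha\circ\nu_a=\nu_{a'}\circ\alpha$. Identities and composites of good arrows are good, and the arrows $\iota_{a,b}$ are good by (L1). If $\alpha:a\to a'$ and $\beta_i:b_i\to b'_i$ are good, then (\ref{nat}) and (\ref{mult}) give
\begin{align*}
\Phi\Psi(\alpha(\beta))\circ\nu_{a(b)}
&=\mu_{\Psi a',\Psi b'}\circ(\Phi\Psi\alpha)(\Phi\Psi\beta)\circ\nu_a(\nu_b)\\
&=\mu_{\Psi a',\Psi b'}\circ\nu_{a'}(\nu_{b'})\circ\alpha(\beta)
=\nu_{a'(b')}\circ\alpha(\beta).
\end{align*}
By (L2) all arrows are good, so $\nu$ is a natural isomorphism. \qed

\Remark The proof gives a test for commutativity: two parallel arrows of $T'_S$ are equal exactly when $\Psi$ takes them to homotopic paths of charts. When $K=\emptyset$, the category of charts involves only the maps $w\mapsto w_f$ and the subset $O$. Once $O$ is known to be closed under composition, the composition law of $T$ has no further influence on these groupoids.

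\medskip
The free theory on an operad $C$ is $F(n)=\coprod_kC(k)\times_{\Sigma_k}n^k$. Proposition 2.6 of \cite{fhk} states that pseudo $(F,C)$-algebras are the same as pseudo $C$-algebras in the sense of Gould. We can now say exactly how far this extends to other theories.

\begin{cor}
Let $C$ be a suboperad of $T$. The morphism $F'_C\to T'_C$ is an isomorphism if and only if $u\in C$ and $u_f\in C$ imply that $f$ is bijective. If $C$ presents $T$, this happens if and only if $F\to T$ is an isomorphism.
\end{cor}

\Proof The morphism is the identity on terms and commutes with $\Phi$. The charts in $F$ and in $T$ are the same, and their morphisms in $F$ are those morphisms in $T$ which are bijective. So under the stated condition Theorem \ref{main} gives an isomorphism. If $u_f=u'\in C$ with $f$ not bijective, then $[u]_f$ and $[u']$ are isomorphic in $T'_C$, but have different values in $F$. For the last statement, note that $C$ presents $F$ by Theorem \ref{main}, and pass to isomorphism classes of terms. \qed

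\medskip
An {\em equivalence} of pseudo algebras is an equivalence $E$ of the underlying categories, with natural isomorphisms $a(Ey_1,\dots,Ey_n)\to E(a(y_1,\dots,y_n))$ for all terms $a$, compatible with substitution and with the arrows of $T'_S$. The next statement extends \cite[Proposition 2.5]{fhk}. The construction in its proof is Power's \cite{power}.

\begin{prop}\label{strict}
Suppose that $S$ presents $T$. Every pseudo $(T,S)$-algebra is equivalent to a strict $T$-algebra if and only if every word is rigid. When Theorem \ref{main} applies, this says that every $\A_w$ is simply connected.
\end{prop}

\Proof Parallel arrows of $T'_S$ induce equal natural transformations on a strict algebra, and hence on any equivalent pseudo algebra. Applying this to the pseudo algebra $T'_S(n)$ and its objects $x_1,\dots,x_n$ proves necessity.

Conversely, let all words be rigid, and let $A$ be a pseudo algebra with object set $Z$. For each element $w$ of the free $T$-algebra on $Z$, choose a term with variables in $Z$ and value $w$, and let $Ew\in A$ be its evaluation. Let $A'$ have these $w$ as objects, with $A'(w,w')=A(Ew,Ew')$. Then $E:A'\to A$ is an equivalence of categories. For each term $a$, rigidity gives a unique formal isomorphism
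$$a(Ew_1,\dots,Ew_n)\longrightarrow E(a(w_1,\dots,w_n)).$$
Let $a$ act on the morphisms of $A'$ by conjugating its action on $A$ with these isomorphisms. By their uniqueness, and the naturality of coherence isomorphisms, this action depends only on the value of $a$ and respects substitution. So $A'$ is strict, and the same isomorphisms make $E$ an equivalence of pseudo algebras. \qed

\begin{examp}
Every finitely presented group is the fundamental group of a finite connected simplicial complex $\Delta$, say with vertices $1,\dots,k$. Let $T$ be free on one operation $\omega(x_0,\dots,x_k)$. For a simplex $\sigma$ of $\Delta$, let $u_\sigma$ be obtained from $\omega$ by setting $x_i=x_0$ for $i\in\sigma$, regarded as a word in the remaining variables. Let $S$ be the suboperad generated by the $u_\sigma$.

A chart of $w=\omega(x,\dots,x)$ contains $\omega$ only once, so its word is a permutation of some $u_\sigma$. There is a morphism from $u_\sigma$ to $u_{\sigma'}$ exactly when $\sigma\subseteq\sigma'$, and it is unique. Thus $\A_w$ is equivalent to the poset of simplices, and the terms with value $w$ have automorphism group $\pi_1\Delta$. If one wants $S$ to present the theory, one may replace $T$ by the theory of isomorphism classes of terms, which does not change the charts.

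By the Novikov--Boone theorem, there is therefore a finitely generated suboperad $S$ for which no algorithm decides which diagrams commute. (For undecidability in the wider setting of rewriting, see \cite{cohen}.)
\end{examp}

\section{Selecting a Laplaza Set}\label{s3}

The word $x+x$ has to be left out of a Laplaza set because it results from identifying two variables which a symmetry exchanges. In semi-rings, $1+1$ has to be left out too, because multiplication by $y$ turns it into $y+y$. The following definition makes sense of both observations in any theory.

\begin{defn}
A word {\em depends on} a variable if replacing that variable by a new one changes the word.
\begin{enumerate}
\item A word $c$ is {\em generic} if it depends on all its variables, and $c=u_f$ implies that $f$ is injective on the variables on which $u$ depends.
\item A word $w$ is {\em ramified} if $w=u_f$ and there is a permutation $\sigma$ with $u_\sigma=u$ and $f\sigma=f$ which moves a variable on which $u$ depends.
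\item A word $w$ is {\em regular} if, for every generic word $c$ and every variable $x_i$ of $c$, the word
$$c\circ_iw=\gamma(c;x_1,\dots,x_1,w,x_1,\dots,x_1)$$
with $w$ in the $i$'th place is unramified.
\end{enumerate}
We write $\Reg(T)$ for the Laplaza set of regular words.
\end{defn}

We call $T$ {\em analytic} if its underlying functor is analytic in the sense of \cite{joyal}. This means that there is a collection $G\subseteq T$, stable under permutations, such that every word is $c_f$ with $c\in G$, and such that $c_f=c'_{f'}$ with $c,c'\in G$ holds only if $c'=c_\rho$ and $f=f'\rho$ for a bijection $\rho$. We do not ask that $G$ be closed under composition. For $w=c_f$ with $c\in G(k)$, put
$$\Sym(w)=\{\sigma\in\Sigma_k: c_\sigma=c,\ f\sigma=f\}.$$
Up to isomorphism this group depends only on $w$.

\begin{lem}
In an analytic theory, $G$ is the collection of generic words, and $w$ is ramified if and only if $\Sym(w)\ne1$.
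\end{lem}

\Proof For $c\in G$, the word $c_h$ determines the cardinalities of the fibres of $h$, so it depends exactly on the variables in the image of $h$. If $c_h$ is generic, then $h$ is therefore bijective and $c_h\in G$. Conversely, if $c\in G$ and $c=(c'_h)_f$ with $c'\in G$, then $fh$ is bijective, so $f$ is injective on the image of $h$.

A nontrivial element of $\Sym(w)$ shows that $w$ is ramified. Conversely, let $w=u_f$ be ramified by $\sigma$, and write $u=c_h$ with $c\in G$. From $c_{\sigma h}=c_h$ we obtain $\rho$ with $c_\rho=c$ and $h\rho=\sigma h$. Then $fh\rho=fh$, and $\rho\neq Id$ because $\sigma$ moves a point in the image of $h$. \qed

\begin{thm}\label{analytic}
Let $T$ be analytic, and let $O$ be a suboperad containing the generic words. Then $O$ presents $T$, and for $w=c_f$ with $c$ generic,
$$\Aut_O(w)\cong\Sym(w)/N(w).$$
Here $N(w)$ is generated by the subgroups $\Sym(c_e)$, where $e$ runs over the maps through which $f$ factors and for which $c_e\in O$.
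\end{thm}

\Proof We use Theorem \ref{main} with $K=\emptyset$, and write lists of labels as maps. The endomorphisms of the chart $X_0=(c,f)$ form the group $\Sym(w)$. If $Y=(u,t)$ is any chart of $w$, writing $u$ in generic form gives a morphism $e_Y:X_0\to Y$. We take $e_{X_0}=Id$. In particular $\A_w$ is connected, so $O$ presents $T$.

By uniqueness of generic forms, every morphism $X_0\to Y$ is $e_Y\sigma$ for some $\sigma\in\Sym(w)$. The maps $e$ in the statement are the morphisms out of $X_0$, and $\Sym(c_e)$ is the stabilizer of $e$ in $\Sym(w)$. These stabilizers are permuted by conjugation, so $N(w)$ is normal. They act trivially in $\Pi\A_w$, where $e$ is invertible. We obtain a homomorphism
\begin{equation}\label{hom}
\Sym(w)/N(w)\longrightarrow\pi_1(\A_w,X_0).
\end{equation}
For $g:Y\to Y'$ write $ge_Y=e_{Y'}\sigma_g$. Then $\sigma_g$ is well defined modulo $N(w)$, and $g\mapsto\sigma_g$ is a functor $\A_w\to\Sym(w)/N(w)$ which induces a left inverse of (\ref{hom}). Finally, $g=e_{Y'}\sigma_ge_Y^{-1}$ in $\Pi\A_w$, so (\ref{hom}) is surjective. \qed

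\begin{cor}\label{tame}
Let $T$ be analytic, and let $O$ be the suboperad generated by the generic words.
\begin{enumerate}
\item If $O$ contains a ramified word $w$, then every suboperad containing the generic words forces the nontrivial group $\Sym(w)$ to act trivially.
\item Otherwise $\Aut_O(w)\cong\Sym(w)$ for all $w$, and a Laplaza set $S\supseteq O$ defines the same pseudo algebras as $O$ if and only if its words are unramified. If $x_1$ is generic, then $\Reg(T)$ is such a set.
\end{enumerate}
\end{cor}

\Proof The first statement follows from (L1). In the second case all $N(w)$ are trivial, so the rigid words are the unramified ones, and Lemma \ref{sat} applies. The words of $O$ are regular because $O$ is closed under $c\circ_i(-)$ for generic $c$. Regular words are unramified, as we see by taking $c=x_1$. \qed

\begin{examp}
Let $T$ be free on an operad $C$. Then $T$ is analytic with $G=O=C$, and the second case holds. So the pseudo $(T,\Reg(T))$-algebras are the pseudo $C$-algebras. Moreover, we obtain the full range of Laplaza sets $S\supseteq C$ with this property: they are the ones consisting of unramified words. Proposition \ref{strict} gives the known fact that all pseudo $C$-algebras can be made strict exactly when the symmetric groups act freely on $C$ (compare \cite{weber}).
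\end{examp}

Semi-rings with unit fall under the first case, since $y$, $1+1$ and $yz$ are generic and $y(1+1)=y+y$. Their regular words do not form an operad, and it is here that the constants in Theorem \ref{main} are needed.

\begin{defn}
Let $Q$ be an operad. A {\em $Q$-semi-ring} is a commutative monoid $(A,+,0)$ with an action of $Q$ whose operations are homomorphisms in each variable separately.
\end{defn}

The words of this theory are finite sums of {\em monomials}, that is, of elements of a free $Q$-algebra. Call a monomial {\em multilinear} if it is an operation of $Q$ applied to distinct variables. Giving each occurrence of a variable its own name shows that the theory is analytic. Its generic words are the sums of multilinear monomials in which every variable occurs exactly once. A word is ramified exactly when it contains a nonconstant monomial $m$ which is repeated or has $\Sym(m)\ne1$.

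\begin{thm}\label{rig}
Let $T$ be the theory of $Q$-semi-rings. Suppose either that $Q(0)=\emptyset$, or that $Q(0)=\{1\}$ and $1\cdot x=x$ for some binary operation $\cdot$ of $Q$. Then $\Reg(T)$ presents $T$. If $w=\sum_m a_mm$, summed over distinct monomials, then
\begin{equation}\label{wreath}
\Aut_{\Reg(T)}(w)\cong\prod_m\Sym(m)\wr\Sigma_{a_m}.
\end{equation}
\end{thm}

\Proof Let $K=Q(0)$. Let $O$ consist of the sums of multilinear monomials whose sets of variables are nonempty and pairwise distinct; the empty sum and unused variables are allowed. This is a suboperad. Indeed, a monomial of $\gamma(u;v_1,\dots,v_k)$ arises from a monomial of $u$ and a monomial of $v_j$ for each variable $x_j$ in it. It is multilinear, and its set of variables is nonempty and determines these choices. As $O$ is stable under permutations, we may index positions by arbitrary finite sets.

Let $\B(n)$ be the groupoid of finite families $(q_m,f_m)_{m\in M}$, where $q_m$ is an operation of $Q$ with a finite set $E_m$ of variables and $f_m:E_m\to\{x_1,\dots,x_n\}$. A morphism consists of a bijection $m\mapsto m'$ and bijections $E_m\to E'_{m'}$ which carry $q_m$ to $q'_{m'}$ and preserve labels. The isomorphism classes correspond to the words $\sum q_m(f_m)$, and the automorphism groups are those in (\ref{wreath}). We show that $\Pi\A(n)\simeq\B(n)$, compatibly with values.

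Let $X=(u,t)$ be a chart with $u=\sum_{m\in M}q_m$. Let $A_m$ be the set of variables of $q_m$, and $E_m\subseteq A_m$ the subset whose labels are not constant. Substituting $1$ at the other positions gives an operation $q^0_m$ with variables $E_m$. Put
$$B(X)=(q^0_m,\ t|E_m)_{m\in M}.$$
Let $g:X\to X'$ be a morphism. The monomials of $u'$ are distinct, so there is a unique bijection $m\mapsto m'$ with $q_m(\bar g)=q'_{m'}$. They are multilinear, so $g$ maps the part of $A_m$ on which it is defined bijectively onto $A'_{m'}$. It restricts to a bijection $E_m\to E'_{m'}$ carrying $q^0_m$ to $(q'_{m'})^0$. This makes $B$ a functor $\A(n)\to\B(n)$.

In the other direction, introduce separate variables $z_m$ and $y_{m,e}$, and put
$$Z\bigl((q_m,f_m)_m\bigr)=\sum_m z_m\cdot q_m\bigl((y_{m,e})_{e\in E_m}\bigr),$$
with $z_m$ labelled $1$ and $y_{m,e}$ labelled $f_m(e)$. If $Q(0)=\emptyset$, omit the factors $z_m$ here and below. Then $Z$ is a functor $\B(n)\to\A(n)$, and $BZ\cong Id$ because $1\cdot x=x$. To compare $ZB$ with the identity, define
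$$D(X)=\sum_m z_m\cdot q_m\bigl((y_{m,j})_{j\in A_m}\bigr),$$
with $z_m$ labelled $1$ and $y_{m,j}$ labelled $t_j$. Let $D(g)$ send $z_m$ to $z_{m'}$, and $y_{m,j}$ to $y_{m',gj}$ when $gj$ is defined. There are natural transformations
$$Id\longleftarrow D\longrightarrow ZB.$$
The first is undefined on $z_m$ and sends $y_{m,j}$ to $j$. The second fixes $z_m$ and the $y_{m,j}$ with $j\in E_m$, and is undefined elsewhere. Hence $B$ induces an equivalence $\Pi\A(n)\simeq\B(n)$.

In particular, $\A_w$ is simply connected exactly when $w$ is a sum of distinct monomials $m$ with $\Sym(m)=1$. Every regular word has this form. Indeed, it is unramified because $x_1$ is generic, and if it contained the monomial $1$ twice, then $y\cdot w$ would contain $y\cdot1$ twice and be ramified.

It remains to check that $O\cup K\subseteq\Reg(T)$. Let $c$ be generic. Then $c\circ_i1$ is generic. For $w\in O$, the nonconstant monomials of $c\circ_iw$ are multilinear and have distinct sets of variables. Both words are therefore unramified. Theorem \ref{main} now applies to $S=\Reg(T)$. \qed

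\begin{examp}
For commutative semi-rings, $\Sym(x_1^{e_1}\cdots x_n^{e_n})=\prod\Sigma_{e_i}$. By the proof above, a regular word is a sum of distinct square free monomials. Conversely, let $w$ be such a sum and $c$ a generic word. Then $c\circ_iw$ is the product of $w$ with a square free monomial in new variables, plus a generic word in further new variables, so it is unramified. Thus $\Reg(T)$ is precisely the set used by Laplaza \cite[Example 2.7]{fhk}. By (\ref{wreath}), no word can be added to it without changing the pseudo algebras. For noncommutative semi-rings the same argument gives all sums of distinct monomials.
\end{examp}

\Remark The regular words do not present every theory. Let $T$ be generated by a commutative binary operation $m$ and unary operations $a,b$, subject to $a(b(x))=m(x,x)$. Its words are the expressions, up to commutativity, in which $a$ is never applied directly to $b$. So $T$ is analytic and $a$ is generic. But $a\circ_1b$ is ramified, so $b$ is not regular, and it is not a composite of regular words either. Theorem \ref{analytic} still applies to this theory, with the loss of the symmetry of $m(x,x)$.

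Nor can one expect a useful rule to be preserved by all morphisms of theories. A generating Laplaza set in the free theory on one operation contains that operation, up to renaming and adding unused variables. This operation can be mapped to any word of any theory. A rule which always generates and is preserved by morphisms would therefore select $x_i+x_i$ in commutative monoids, and force $\tau_{xx}=Id$.

\section{Laplaza Sets in Theories with Inverses}\label{s4}

For abelian groups the expected pseudo algebras are Picard groupoids, that is, symmetric monoidal groupoids in which every object has an inverse. We show that they are out of reach of Laplaza sets once the inverse is made an operation. The phenomenon is related to the theorem of Schw\"anzl and Vogt \cite{sv} that $E_\infty$-monoids with coherent homotopy inverses are equivalent to abelian groups.

\begin{prop}\label{nogo}
Let $S$ be any Laplaza set in any theory $T$. Suppose there are terms $x_1\cdot x_2$, $x_1^{-1}$ and $e$ for which the group axioms hold up to isomorphism in $T'_S$. If $S(m)\ne\emptyset$ and $n\le m$, then every automorphism in $T'_S(n)$ is an identity.
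\end{prop}

\Proof For $b\in T'_S(m)$, consider the functor $a\mapsto a\cdot b$ on $T'_S(m)$. It is faithful, since an isomorphism $(x_1\cdot x_2)\cdot x_2^{-1}\cong x_1$ shows that its composite with $a\mapsto a\cdot b^{-1}$ is isomorphic to the identity. Given a term $a$, choose $s\in S(m)$ and put $b=a^{-1}\cdot[s]$. Then the automorphism group of $a$ embeds in that of $a\cdot b\cong[s]$, which is trivial by (L1). Finally, the functor $T'_S(n)\to T'_S(m)$ is faithful, because substituting $e$ for the extra variables is a left inverse. \qed

\begin{examp}
If the product involves both variables, then $S$ contains a word of arity at least two, so the proposition applies with $n=1$. Every coherence isomorphism $\tau:x_1\cdot x_2\to x_2\cdot x_1$ then satisfies $\tau_{xx}=Id$. In the Picard groupoid of $\mathbb{Z}/2$-graded complex lines, however, $\tau_{LL}=-1$ for an odd line $L$. So there is no pair $(T,S)$ as in Proposition \ref{nogo} over which this groupoid is a pseudo algebra, with tensor product as the product and its symmetry as a coherence isomorphism. The same applies to any categorical ring whose additive symmetry $\tau_{xx}$ is nontrivial.
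\end{examp}

For theories containing a group operation, such as groups, modules and rings, the proposition leaves essentially one choice. If $S$ presents $T$ and has words of arbitrarily large arity, then all words are rigid. So $S$ defines the same pseudo algebras as $T$, and they can all be made strict. The regular words make this choice. Indeed, if $T$ is nontrivial, a word $c$ of positive arity arises from $c\cdot y\cdot z^{-1}$ by identifying $y$ and $z$ with $x_1$, so it is not generic. Hence the condition of regularity is vacuous, and $\Reg(T)=T$.

\end{document}
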